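# Deciding symbolic register automata by swapping two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Antoni, Ferreira, Sammartino and Silva introduced symbolic register automata and gave decision procedures for them, culminating in language inclusion and equivalence of deterministic automata. We prove all their decidability results from one short lemma about swapping two letters. With $k$ registers in total, it suffices to keep $k+1$ letters of each minterm and run the textbook algorithm on the resulting finite automata. We also show that the characterisation of similarity on which the original proof rests is false as printed, and we prove a corrected version.

## 1. Introduction

A symbolic register automaton (SRA) tests each input letter against a predicate and compares it for equality with stored letters. The following theorem collects the decidability results of [1].

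**Theorem 1.** *For SRAs over a decidable effective Boolean algebra, the following are decidable:*

- *(a) language inclusion and equivalence of deterministic automata;*
- *(b) similarity and bisimilarity of arbitrary automata;*
- *(c) emptiness, determinism, and reachability of a given configuration.*

Part (a) is the concluding theorem of that paper [1, Theorem 4].

**Previous work.** The only proof for SRAs that I know is the one in [1]. To obtain (a), it:

1. translates SRAs into single-valued SRAs;
2. normalises them by recording a minterm for each register;
3. proves that both translations preserve behaviour and determinism;
4. reduces inclusion to simulation of complete automata;
5. characterises simulation by a finite relation, *N-simulation*, adapted from Tzevelekos [5].

The supporting proofs occupy most of a long appendix.

For automata with equality tests only, restriction to a finite alphabet is a classical method. Kaminski and Francez [2] use it for emptiness. Belkhir, Chevalier and Rusinowitch [3] use it for simulation, through a coherence relation between the positions of an infinite game and a finite one. Murawski, Ramsay and Tzevelekos [4] use a bounded game for bisimilarity. These results do not treat predicates, in particular predicates with so few letters that the registers can exhaust them. One could also approach SRAs through orbit-finite sets [6], at the price of developing effective representations of those sets.

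**What is new.** I take the finite-alphabet idea from [2–4], and the device of swapping unused names from nominal techniques [6, 7]. The contributions are these.

- **A direct proof of Theorem 1** (Section 3). It uses none of the five steps above, no games, and no representation of orbits. The only outside results needed are textbook algorithms for finite automata. Inclusion takes one paragraph after the swap lemma, and only the right-hand automaton has to be deterministic.
- **An exact cutoff.** Keeping $k+1$ letters per minterm suffices, and keeping $k$ does not (Section 4).
- **A correction to [1, Theorem 3]**, which is step 5 above (Section 5). The error makes the inclusion algorithm described in [1] answer incorrectly on a pair of three-state automata. Our proof of Theorem 1 does not use this section.

## 2. Definitions

Let $D$ be a finite or infinite set of *letters*. Predicates denote subsets of $D$. They are effectively closed under Boolean operations, they include a singleton predicate $\mathsf{atom}(a)$ for each letter $a$, and their satisfiability is decidable. We pick elements of satisfiable predicates, as [1] does in the counting procedure after its Lemma 1. For example, one can enumerate the letters $a$ and test $\varphi\wedge\mathsf{atom}(a)$.

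An SRA $S$ has finite sets of states and registers, an initial state, a set of final states, an initial register assignment, and finitely many transitions
$$p\xrightarrow{\varphi/E,I,U}q .$$
Here the *guard* $\varphi$ is a predicate and $E,I,U$ are sets of registers. An assignment $v$ gives each register a letter or the blank $\sharp$. A *configuration* is a pair $(p,v)$, and it is final if $p$ is. The transition above gives a *step*
$$(p,v)\xrightarrow{a}(q,v[U\mapsto a])$$
whenever $a$ satisfies $\varphi$, every register in $E$ holds $a$, and no register in $I$ holds $a$.

A *run* is a sequence of steps from the initial configuration. The language $L(S)$ consists of the words of runs that end in a final configuration. The automaton is *deterministic* if each word has at most one run. Equivalently, no reachable configuration has two different successors on the same letter.

Let $X$ be a relation between configurations of $S_1$ and $S_2$. A pair $(c_1,c_2)$ is *matched in $X$* if

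- $c_2$ is final whenever $c_1$ is, and
- for each step $c_1\xrightarrow{a}d_1$ there is a step $c_2\xrightarrow{a}d_2$ with $(d_1,d_2)\in X$.

The relation $X$ is a *simulation* if all its pairs are matched in $X$, and a *bisimulation* if $X^{-1}$ is a simulation too. We write $S_1\prec S_2$ (respectively $S_1\sim S_2$) if some simulation (respectively bisimulation) relates the initial configurations. The same definitions apply to finite automata.

## 3. Proof of Theorem 1

Let $S_1,S_2$ have $k$ registers in total, and let $\Phi$ be a finite set of predicates containing their guards. Partition $D$ into *classes* (minterms) according to which members of $\Phi$ a letter satisfies.

**The finite alphabet.** Choose $A\subseteq D$ containing all initial register values and exactly $\min(|C|,k+1)$ letters of each class $C$. To compute it, start from the at most $k$ initial values. For each class, repeatedly pick a letter of that class not yet chosen, until $k+1$ are chosen or none is left.

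A configuration is *over $A$* if all its stored letters lie in $A$. Reading a letter of $A$ preserves this property. So the configurations of $S_i$ over $A$, with their steps on letters of $A$, form a computable finite automaton $S_i^A$, and
$$L(S_i^A)=L(S_i)\cap A^*.$$
We show that each question in Theorem 1 has the same answer for these finite automata, where it is decidable.

**Symmetries.** A *symmetry* is a permutation of $D$ that maps each class to itself. The symmetries form a group, which acts on words and configurations by renaming letters. A symmetry $\pi$ preserves states, guards and equalities, and commutes with register updates. Hence
$$c\xrightarrow{a}d\iff\pi c\xrightarrow{\pi a}\pi d,\qquad c\text{ is final}\iff\pi c\text{ is final}.\tag{1}$$

**Swap lemma.** *Let $c_1,c_2$ be configurations of $S_1,S_2$ over $A$, and let $a\in D$. Some symmetry $\tau$ fixes $c_1$ and $c_2$ and satisfies $\tau a\in A$.*

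*Proof.* If $a\in A$, take the identity. Otherwise $A$ does not exhaust the class of $a$, so it contains $k+1$ letters of that class. One of them, $b$, is stored in none of the $k$ registers. Neither is $a$, since $a\notin A$. Let $\tau$ swap $a$ and $b$. ∎

### (a) Inclusion and equivalence

Let $S_2$ be deterministic. It suffices to show that if $L(S_1)\setminus L(S_2)$ contains a word $w\notin A^*$, then it contains a word of $A^*$.

Write $w=uz$, where $u$ is the longest prefix in $A^*$. Let $c_1$ be the configuration after $u$ on an accepting run of $S_1$ on $w$. Let $c_2$ be the unique configuration of $S_2$ after $u$. (If there is none, $S_2$ rejects every extension of $u$, and any $c_2$ over $A$ will do.) Apply the swap lemma to $c_1$, $c_2$ and the first letter of $z$. By (1), $\tau z$ is accepted from $c_i$ exactly when $z$ is. Thus $u\,\tau(z)\in L(S_1)\setminus L(S_2)$. This word has the same length as $w$ and a longer prefix in $A^*$. After at most $|w|$ repetitions we reach a word of $A^*$.

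Equivalence is inclusion in both directions. ∎

### (b) Similarity and bisimilarity

A simulation between $S_1$ and $S_2$, restricted to configurations over $A$, is a simulation between $S_1^A$ and $S_2^A$. Conversely, let $X$ be a simulation between $S_1^A$ and $S_2^A$. We claim that
$$\overline X=\{(\pi c_1,\pi c_2):(c_1,c_2)\in X,\ \pi\text{ a symmetry}\}\supseteq X$$
is a simulation between $S_1$ and $S_2$.

Since $\overline X$ is closed under symmetries, by (1) it suffices to show that each $(c_1,c_2)\in X$ is matched in $\overline X$. The finality condition is inherited from $X$. Given $c_1\xrightarrow{a}d_1$, take $\tau$ from the swap lemma. Then $c_1\xrightarrow{\tau a}\tau d_1$ is a step of $S_1^A$, so there is a step $c_2\xrightarrow{\tau a}d_2$ with $(\tau d_1,d_2)\in X$. Applying $\tau^{-1}$ gives $c_2\xrightarrow{a}\tau^{-1}d_2$ with $(d_1,\tau^{-1}d_2)\in\overline X$, as required.

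Both constructions keep the initial pair and commute with inverting the relation. They therefore settle bisimilarity as well. ∎

### (c) Emptiness, determinism and reachability

Put $S_1=S$ and let $S_2$ have no registers or transitions. Since $S^A$ is part of the configuration graph of $S$, it suffices to transfer witnesses from $S$ to $S^A$.

*Every reachable configuration of $S$ has the form $\pi c$, with $c$ reachable in $S^A$.* This holds for the initial configuration. If $c$ is reachable in $S^A$, then by (1) each successor of $\pi c$ is $\pi d$ for some step $c\xrightarrow{a}d$. The swap lemma gives a step $c\xrightarrow{\tau a}\tau d$ of $S^A$, and $\pi d=(\pi\tau^{-1})(\tau d)$. The claim follows by induction.

- **Emptiness.** If $\pi c$ is final, so is $c$.
- **Determinism.** If $\pi c$ has two successors on one letter, then $c$ has two successors on some letter $a$. Applying $\tau$ gives two successors of $c$ on $\tau a\in A$.
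- **Reachability of $e$.** Include $\mathsf{atom}(b)$ in $\Phi$ for every letter $b$ stored in $e$. Then $e$ is over $A$ and every symmetry fixes it, so $e=\pi c$ implies $e=c$.

This completes the proof of Theorem 1. ∎

## 4. Cost and sharpness

**Cost.** Let $M\le 2^{|\Phi|}$ be the number of classes. Computing $A$ takes $O((k+1)2^{|\Phi|})$ satisfiability and element queries. If $S_i$ has $n_i$ states and $k_i$ registers, then $S_i^A$ has at most
$$n_i\bigl(1+(k+1)M\bigr)^{k_i}$$
states. All the finite-automaton problems used above take polynomial time; for inclusion, this is because $S_2^A$ is deterministic. So every procedure runs in single exponential time, apart from the cost of the queries.

The theorem statements of [1] contain no running times. The estimates in its proofs count the maps from $r$ registers to $M$ minterms or a blank as $O(rM)$, whereas there are $(M+1)^r$. I do not claim those estimates.

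**Sharpness.** Let $D$ be infinite, let all guards be $\top$, and let all registers start blank. Fix any split $k=k_1+k_2$.

- $S_1$ stores the first $k_1$ letters. It accepts the words of length $k+1$ in which each of these letters occurs only once.
- $S_2$ skips $k_1$ letters and stores the next $k_2$. It moves to an accepting sink as soon as it reads a letter that it already holds.

Both automata are deterministic, and $L(S_1)\setminus L(S_2)$ consists of the words of length $k+1$ with pairwise distinct letters. Inclusion fails, yet it holds over every alphabet of at most $k$ letters.

## 5. The N-simulation theorem

Theorem 3 of [1] asserts that $S_1\prec S_2$ if and only if some N-simulation contains the initial triple. We recall the definition, refute this statement, and prove the corrected one.

### Definition

The notion applies to *single-valued* SRAs. Their initial assignments are injective on non-blank registers, and their transitions have two forms:

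- $\varphi/r^=$ reads the letter held in register $r$;
- $\varphi/r^\bullet$ reads a letter held in no register and stores it in $r$.

Both forms preserve injectivity, so we consider only injective assignments. Let $\Phi$ consist of the guards and the atoms of the initial values of both automata.

The *normalised* automaton has states $(p,\theta)$, where $\theta$ assigns each register a class, or $\bot$ for a blank. Let $n(\theta,C)$ be the number of registers assigned class $C$. For each class $C$ contained in $\varphi$:

- $p\xrightarrow{\varphi/r^=}q$ gives $(p,\theta)\xrightarrow{C/r^=}(q,\theta)$ if $\theta(r)=C$;
- $p\xrightarrow{\varphi/r^\bullet}q$ gives $(p,\theta)\xrightarrow{C/r^\bullet}(q,\theta[r\mapsto C])$ if $n(\theta,C)<|C|$.

A *triple* $(x_1,x_2,\sigma)$ consists of normalised states $x_i=(p_i,\theta_i)$ and a partial injection $\sigma$ from the registers of $S_1$ to those of $S_2$. The update $\sigma[r\mapsto s]$ deletes any pair with first entry $r$ or second entry $s$, then adds $(r,s)$.

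Let $T$ be a set of triples. Call $(x_1,x_2,\sigma)$ *N-matched in $T$* if two conditions hold. First, $p_2$ is final whenever $p_1$ is. Second, for each transition $x_1\xrightarrow{C/\ell}y_1$ and each applicable case below, there is a transition $x_2\xrightarrow{C/\ell'}y_2$ with $(y_1,y_2,\sigma[r\mapsto s])\in T$.

| Case | $\ell$ | Applies | Answer $\ell'$ |
|---|---|---|---|
| 1(a) | $r^=$ | if $\sigma(r)=s$ | $s^=$ |
| 1(b) | $r^=$ | if $r\notin\operatorname{dom}\sigma$ | $s^\bullet$ for some $s$ |
| 2(a) | $r^\bullet$ | for each $s\notin\operatorname{img}\sigma$ with $\theta_2(s)=C$ | $s^=$ |
| 2(b) | $r^\bullet$ | if $n(\theta_1,C)+n(\theta_2,C)<\lvert C\rvert$ | $s^\bullet$ for some $s$ |

The set $T$ is an *N-simulation* if all its triples are N-matched in $T$. It is an *N-bisimulation* if the inverse triples $(x_2,x_1,\sigma^{-1})$ also form an N-simulation.

For a configuration $c$, let $\hat c$ be the normalised state obtained by replacing each stored letter by its class. For $c_i=(p_i,v_i)$, put
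$$t(c_1,c_2)=\bigl(\hat c_1,\ \hat c_2,\ \{(r,s):v_1(r)=v_2(s)\ne\sharp\}\bigr).$$
The *initial triple* is the image under $t$ of the initial configurations.

### Counterexample

Take $D=\{0,1\}$ and all guards $\top$, so that $D$ is the only class. Both automata have one initially blank register $r$ and states $p_0,p_1,p_2$, with $p_0$ initial. Both have an $r^=$ loop at every state and $r^\bullet$ transitions $p_0\to p_1\to p_2\to p_2$. The only final state of $S_1$ is $p_2$, and $S_2$ has none.

Both automata are deterministic and complete. Since $S_1$ accepts $01$ and $S_2$ accepts nothing, $S_1\not\prec S_2$. Nevertheless, the two triples
$$\bigl((p_0,\bot),(p_0,\bot),\emptyset\bigr),\qquad\bigl((p_1,D),(p_1,D),\{(r,r)\}\bigr)$$
form an N-bisimulation. The only move from the first triple leads to the second. At the second, the $r^=$ loops answer each other. The move to $p_2$ needs no answer, because case 2(a) has no eligible register and case 2(b) asks for $1+1<2$.

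### Correction

Case 2(b) counts a letter twice when both automata hold it. Replace its condition by
$$n(\theta_1,C)+n(\theta_2,C)-\bigl|\{r\in\operatorname{dom}\sigma:\theta_1(r)=C\}\bigr|<|C|.\tag{2}$$

**Theorem 2.** *With condition (2), single-valued SRAs satisfy $S_1\prec S_2$ if and only if some N-simulation contains the initial triple. The same holds for $\sim$ and N-bisimulations.*

*Proof.* Fix configurations $c_i=(p_i,v_i)$, their triple $t(c_1,c_2)=(\hat c_1,\hat c_2,\sigma)$, and a class $C$. We make three observations.

1. Let $a\in C$. If $v_i(r)=a$, the steps of $c_i$ on $a$ correspond to the transitions of $\hat c_i$ labelled $C/r^=$. If $c_i$ does not hold $a$, they correspond to those labelled $C/r^\bullet$, for any $r$; the letter $a$ itself witnesses $n(\theta_i,C)<|C|$. In both cases the step leads to some $d=(q,v_i[r\mapsto a])$ and the normalised transition leads to $\hat d$.

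2. Given a transition $\hat c_1\xrightarrow{C/\ell}y_1$, group the letters that realise it from $c_1$ by which register of $c_2$ holds them, if any. The applicable cases of the table are exactly the nonempty groups. For 1(a), 1(b) and 2(a), this is the definition of $t$. For 2(b), inclusion–exclusion shows that the left side of (2) counts the letters of $C$ held by $c_1$ or $c_2$. So (2) says that some letter of $C$ is held by neither.

3. Suppose $c_1,c_2$ read the same letter using registers $r,s$. Afterwards exactly these two registers hold that letter, and all other registers are unchanged. Hence $\sigma$ becomes $\sigma[r\mapsto s]$.

Together these give, for every set $T$ of triples,
$$t(c_1,c_2)\text{ is N-matched in }T\iff(c_1,c_2)\text{ is matched in }t^{-1}(T).$$
If $T$ is an N-simulation, then $t^{-1}(T)$ is therefore a simulation. If $X$ is a simulation, each of its pairs is matched in $t^{-1}(t(X))\supseteq X$, so $t(X)$ is an N-simulation. Both constructions respect the initial pair and triple, and commute with inversion. ∎
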